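\documentclass[english]{lipics-v2021}

\usepackage[T1]{fontenc}
\newcommand{\R}{\mathbb{R}}
\newtheorem{fact}[theorem]{Fact}
\nolinenumbers

\title{Linear time single-source shortest paths from separators alone}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}

\begin{document}
\maketitle

\begin{abstract}
Gudmundsson, Sha and Wong (2026) showed that a Euclidean graph meeting four criteria has a recursive division that can be computed in linear time, and hence a linear time single-source shortest path algorithm. We give a short proof that needs only two of the criteria: the class is closed under subgraphs, and sublinear separators can be found in linear time. The proof uses no geometry, no randomness and no hierarchy of contracted graphs. Its main idea is to contract only trees of small depth. The contracted graph is then a minor of a small subgraph, on which the given separator algorithm can be run as a black box.
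\end{abstract}

\section{Introduction}
The single-source shortest path (SSSP) problem asks for the distances from one vertex to all others in a graph with non-negative edge weights. On a sparse $n$-vertex graph, Dijkstra's algorithm takes $O(n\log n)$ time. For planar graphs, Frederickson~\cite{Fre87} improved this bound by dividing the graph into regions with small boundaries. Henzinger, Klein, Rao and Subramanian~\cite{HKRS97} (HKRS) then reached linear time with a nested family of such divisions, called a \emph{recursive division}.

The shortest path algorithm of HKRS does not use planarity once the recursive division is given. The obstacle in other classes is to build the division in linear time. HKRS do this by applying a separator algorithm to contracted graphs, which works because their class is minor-closed. Many Euclidean classes have linear time separator algorithms but are not minor-closed. Examples are lanky graphs~\cite{LT22} and the intersection graphs of balls~\cite{MTTV97} or cubes~\cite{SW98} of bounded ply.

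Gudmundsson, Sha and Wong~\cite{GSW26} (GSW) addressed these classes through four \textbf{criteria} on an $n$-vertex Euclidean graph $G$ in $\R^d$. Here $d$ and $c_0,\dots,c_4$ are constants.
\begin{enumerate}[(I)]
\item A balanced separator of size $O(c_1n^{1-1/d})$ can be found in $O(c_2n)$ time.
\item In the sequence of contracted graphs built by their algorithm, every subgraph has $O(c_3)$ edges per vertex.
\item The separator comes from the geometric objects cut by a closed surface, and a random such surface cuts $O(c_4n^{1-1/d})$ objects in expectation.
\item The class is closed under taking subgraphs.
\end{enumerate}
Their main theorem says that if $G$ satisfies (I)--(IV) and has $O(c_0n)$ edges, then a recursive division suitable for the algorithm of HKRS can be computed in $O(c_0c_2c_3dn)$ time.

\subsection{Our contribution}
We give a simpler proof of this theorem, which shows that criteria (II) and (III) can be dropped (Theorem~\ref{thm:main}). The running time is $O(c_0n)$, the degrees may be unbounded, and the algorithm is deterministic whenever the separator algorithm is. Each of the three applications in~\cite{GSW26} now follows directly from a known separator theorem.

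The proof of Theorem~\ref{thm:main} is self-contained. To deduce the SSSP bound we use the edge-relaxation algorithm of HKRS, as GSW do.

\subsection{Techniques}
Applying separators recursively divides a graph in $O(n\log n)$ time. To save the logarithm, one contracts connected clusters and divides the smaller graph. GSW return from the contracted graph to a subgraph of $G$ by keeping one representative edge for each pair of adjacent clusters. Criterion (II) keeps this \emph{representative graph} small. Since it does not record that clusters are connected, criterion (III) is needed to bound how many clusters a separator tears apart.

We use clusters spanned by trees of \emph{small depth}, and add to the representative graph the tree paths from the representative edges to the roots. This has two effects.
\begin{itemize}
\item The representative graph now contracts exactly to the contracted graph. Any division of the former is inherited by the latter, so (III) is not needed.
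\item The density of the contracted graph is bounded in terms of the depth and $\log n$, however large the clusters are. So (II) is not needed either.
\end{itemize}
Taking clusters much larger than their depth, a single contraction yields regions of polylogarithmic size in linear time. After three such rounds the regions are so small that few distinct ones exist, and we divide each distinct region only once. This replaces the contraction hierarchy of~\cite{HKRS97,GSW26} and its level-by-level time analysis.

\subsection{Related work}
The closest work is~\cite{GSW26}, from which we take the problem and the idea of representative edges. Our other tools have the following origins. Recursive splitting (Lemma~\ref{lem:slow}) and the cutting of trees into clusters are due to Frederickson~\cite{Fre87,Fre85}, and ball growing is due to Awerbuch~\cite{Awe85}. Dvo\v{r}\'ak and Norin~\cite{DN16} proved that strongly sublinear separators force polynomial expansion, and their proof also models a shallow minor by a small subgraph. Lemma~\ref{lem:sparse} is a weak form of their theorem. We prove it directly, by counting in the style of Occam's razor~\cite{BEHW87}. Inequality~\eqref{eq:cn} is the degree-sum argument of Chiba and Nishizeki~\cite{CN85}. Table lookup on tiny subproblems is standard~\cite{GT85}; see~\cite{HKM22} for its use together with coarsening in planar graphs. Reducing the degrees only after the division is known follows Tazari and M\"uller-Hannemann~\cite{TM09}, who treated minor-closed classes.

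For general graphs with real weights, recent algorithms take $O(n\sqrt{\log n\log\log n})$ time on sparse directed graphs~\cite{DMSY26} and $O(n\log\log\log n)$ expected time on sparse undirected graphs~\cite{GH26}. Neither bound is linear, and neither algorithm is used here.

\subsection{Paper organization}
Section~\ref{sec:prelim} contains the definitions and Section~\ref{sec:main} proves the main theorem. Sections~\ref{sec:lanky}--\ref{sec:cubes} give the applications.

\section{Preliminaries}\label{sec:prelim}
Graphs are simple, and we ignore weights and directions until Corollary~\ref{cor:sssp}. Isolated vertices of the input graph $G$ are discarded. Logarithms are to base~$2$. We use a RAM with $\Theta(\log n)$-bit words, and edge weights are only added and compared.

A \emph{region} is a subgraph of $G$ with no isolated vertices. A vertex of a region is a \emph{boundary vertex} if it meets an edge of $G$ outside the region. In particular, boundary vertices inherited from a larger region are counted.

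\begin{definition}[recursive division~\cite{HKRS97}]
An $(r,s)$-division of an $n$-vertex graph partitions its edges into $O(n/r)$ regions, each with $r^{O(1)}$ vertices and $O(s)$ boundary vertices. Let $f$ be a non-decreasing positive integer function and let $\bar r=(r_0,\dots,r_k)$. An $(\bar r,f)$-recursive division is an $(r_k,f(r_k))$-division together with, if $k>0$, an $((r_0,\dots,r_{k-1}),f)$-recursive division of each of its regions.
\end{definition}

The regions with parameter $r_i$ form \emph{level} $i$. As in~\cite{HKRS97}, $r_0=1$ and the level-$0$ regions are single edges. A recursive division is stored as a rooted tree whose leaves are the edges.

\begin{fact}[{\cite[Section 3]{HKRS97}}]\label{fact:hkrs}
Suppose that a directed graph with non-negative weights, and with in- and out-degrees at most $2$, is given with an $(\bar r,f)$-recursive division such that
\begin{equation}\label{eq:hkrs}
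\frac{r_i}{f(r_i)}\ \ge\ 8^i f(r_{i-1})\,\log r_{i+1}\sum_{j=1}^{i+1}\log r_j
\end{equation}
for all $r_i$ above a constant. Then SSSP can be solved in linear time.
\end{fact}

Most of the proof works with a looser notion than a division.

\begin{definition}[cover]
A \emph{cover} of a graph $H$ is a family of edge-disjoint subgraphs, called \emph{pieces}, whose union is $H$. If vertex $v$ lies in $\mu(v)$ pieces, the \emph{excess} of the cover is $\sum_{v\in V(H)}(\mu(v)-1)$.
\end{definition}

\section{The main theorem}\label{sec:main}
We assume only the following property of $G$. Criteria (I) and (IV) imply it with $\delta=1/d$.
\begin{description}
\item[(S)] There are constants $c,\delta>0$ and $\alpha<1$, and a linear time algorithm that partitions the vertices of any given $p$-vertex subgraph of $G$ into sets $X,S,Y$ such that $|S|\le cp^{1-\delta}$, $|X|,|Y|\le\alpha p$, and no edge of the subgraph joins $X$ to $Y$.\footnote{If only $S$ is returned, and its removal leaves components of at most $\alpha p$ vertices, group these greedily into $X$ and $Y$ and replace $\alpha$ by $\max(\alpha,2/3)$.}
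\end{description}
We write $O_*(\cdot)$ when the hidden constant may depend on the constants in (S), including the one in its running time. The phrase ``sufficiently large'' may depend on them too.

Sections~\ref{ssec:minors} and~\ref{ssec:sparse} show that contracted graphs of small depth have good covers and are sparse. Section~\ref{ssec:fast} uses this to compute a cover in linear time, and Section~\ref{ssec:division} turns covers into a recursive division.

\subsection{Covers of the contracted graphs}\label{ssec:minors}
We start with the usual recursive splitting.

\begin{lemma}\label{lem:slow}
Let $K$ be a $p$-vertex subgraph of $G$ and let $0<\eta\le1$. Then $K$ has $O_*(p)$ edges. A cover of $K$ with excess at most $\eta p$ and pieces of $O_*(\eta^{-1/\delta})$ vertices can be computed in $O_*(p\log 2p)$ time.
\end{lemma}
\begin{proof}
Let $s=C\eta^{-1/\delta}$ for a sufficiently large constant $C$. Starting from $K$, use (S) to split any subgraph with $x>s$ vertices into its parts on $X\cup S$ and $Y\cup S$, giving the edges inside $S$ to the first. Each part has at most $\gamma x$ vertices, where $\gamma=(1+\alpha)/2$. Together they have at most $(1+cx^{-\delta})x$.

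By induction, the total number of vertices in the final pieces is at most $p$ times the largest product of the factors $1+cx^{-\delta}$ along a branch of the recursion. Along a branch the sizes $x$ exceed $s$ and decrease geometrically, so this product is at most $\exp\bigl(cs^{-\delta}/(1-\gamma^\delta)\bigr)\le1+\eta$. Taking $\eta=1$ shows that $K$ has at most $Cp$ edges. Each of the $O_*(\log 2p)$ levels of the recursion therefore takes $O_*(p)$ time.
\end{proof}

\begin{definition}[shallow minor]
A \emph{depth-$\rho$ minor} of $G$ is a simple graph $Q$ whose vertices are disjoint rooted trees in $G$ of depth at most $\rho$. Each edge of $Q$ comes with a \emph{representative edge} of $G$ that joins its two trees.
\end{definition}

\begin{lemma}\label{lem:minor}
Let $Q$ be a depth-$\rho$ minor of $G$ with $N$ vertices and $M$ edges. Let $p=N+2\rho M$ and $0<\eta\le1$. A cover of $Q$ with excess at most $\eta p$ and pieces of $O_*(\eta^{-1/\delta})$ vertices can be computed in $O_*(p\log2p)$ time.
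\end{lemma}
\begin{proof}
Let $K$ consist of the roots, the representative edges, and the tree paths from the ends of these edges to the roots. This subgraph of $G$ has at most $p$ vertices. Cover it by Lemma~\ref{lem:slow}, and then contract all its tree edges. This turns $K$ into $Q$, and the cover of $K$ into a cover of $Q$ whose pieces are no larger. Contracting an edge $uv$ does not increase the excess: $u$ and $v$ share a piece, so the merged vertex lies in at most $\mu(u)+\mu(v)-1$ pieces.
\end{proof}

\subsection{Sparsity of the contracted graphs}\label{ssec:sparse}
\begin{lemma}\label{lem:sparse}
Let $\ell$ be a sufficiently large integer and let $A=\ell^{\lfloor3/\delta\rfloor+1}$. Every depth-$3\ell^2$ minor of $G$ with at most $2^\ell$ vertices can be oriented so that all out-degrees are at most $A$.
\end{lemma}
\begin{proof}
Let such a minor have $N$ vertices and $M$ edges, and put $t=2N(\ell+1)$. Take any sequence of $t$ of its edges, with repetition allowed. By Lemma~\ref{lem:minor} with $\eta=N/(N+6\ell^2t)$, the spanning subgraph formed by these edges has a cover with excess at most $N$ and pieces of at most $s=O_*(\ell^{3/\delta})$ vertices.

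Add one-vertex pieces until the excess is exactly $N$. Then list the vertices piece by piece, marking where each piece ends. The list has $2N$ entries, so there are at most $(2N)^{2N}\le2^t$ possible lists. For a fixed list, at most $sN$ pairs of vertices share a piece, so the list arises from at most $(sN)^t$ sequences. Hence $M^t\le2^t(sN)^t$, that is, $M\le2sN$.

The same bound applies to every subgraph of the minor. So we can repeatedly remove a vertex of degree at most $4s\le A$ and orient its remaining edges outwards.
\end{proof}

\subsection{A cover in linear time}\label{ssec:fast}
\begin{lemma}\label{lem:fast}
There is an integer $a=O_*(1)$ such that the following holds for every sufficiently large integer $\ell$. Given a region $H$ with $m\le2^\ell$ edges, we can compute in $O(m)$ time a cover of $H$ with excess at most $3m/\ell$, whose pieces are regions of at most $\ell^a$ edges.
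\end{lemma}
\begin{proof}
Let $D=A\ell^4$, with $A$ as in Lemma~\ref{lem:sparse}. Degrees always refer to $H$. Call a vertex \emph{heavy} if its degree exceeds $D$, and \emph{light} otherwise.

\smallskip\noindent\textbf{Step 1: form clusters.}
In the subgraph induced by the light vertices, grow a ball around any vertex by breadth-first search. Stop at the first radius at which the number of edges leaving the ball is at most $1/\ell$ times the number inside it. Delete the leaving edges, set the ball aside, and repeat on the rest. At most $m/\ell$ edges are deleted in total. Let $H'$ be $H$ without them. Every layer after the first multiplies the number of edges inside a ball by more than $1+1/\ell\ge2^{1/\ell}$, so each search tree has depth at most $\ell^2+1$.

Call a ball \emph{small} if it has fewer than $D$ vertices. Cut the search tree of every other ball into subtrees of between $D$ and $D^2$ vertices. To do so, work bottom-up and detach a subtree as soon as it has at least $D$ vertices; it then has at most $1+D(D-1)$. Merge any remainder at the root into an adjacent subtree.

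The \emph{clusters} are these subtrees and the individual heavy vertices. The degrees in each cluster sum to at least $D$, so there are $N\le2m/D$ clusters.

\smallskip\noindent\textbf{Step 2: cover the clusters.}
Let $Q$ be the minor on the clusters in which two clusters are adjacent if an edge of $H'$ joins them. By Lemma~\ref{lem:sparse} it has $M\le AN$ edges, so
\[
p=N+6\ell^2M\le7\ell^2AN\le14m/\ell^2 .
\]
Apply Lemma~\ref{lem:minor} with $\rho=3\ell^2$ and $\eta=1/D^2$. This takes $O_*(p\log2p)=O_*(m/\ell)$ time, which is at most $m$ because $\ell$ is sufficiently large.

Now expand each vertex of $Q$ into its cluster. An edge of $H'$ between two clusters goes to the piece holding the corresponding edge of $Q$. An edge inside a cluster goes to any one piece containing that cluster. This covers the subgraph of $H'$ induced by the clusters, with pieces of $O_*(D^{2+2/\delta})$ vertices and excess at most $D^2\eta p\le14m/\ell^2$.

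\smallskip\noindent\textbf{Step 3: cover the small balls.}
In $H'$, every edge leaving a small ball ends at a heavy vertex. A small ball with no such edge becomes a piece and adds no excess. Assign every other small ball to an adjacent heavy vertex of least degree. Split the balls assigned to $h$ into at most $\lceil\deg h/D\rceil\le2\deg h/D$ batches of at most $D$ balls. Each batch, with all edges of $H'$ that meet it, becomes a piece of at most $D^3$ edges.

Only the heavy vertices of these pieces add to the excess. A batch of $h$ has at most $1+\nu(h)$ of them, where $\nu(h)$ counts the heavy vertices $h'\ne h$ adjacent to some ball assigned to $h$. All such $h'$ satisfy $\deg h'\ge\deg h$. Each heavy vertex, together with its balls, is spanned by a tree of depth at most $1+2(\ell^2+1)\le3\ell^2$. So these pairs $hh'$ are the edges of a minor $Q'$ to which Lemma~\ref{lem:sparse} applies. Charging each edge of $Q'$ to its tail gives
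\begin{equation}\label{eq:cn}
\sum_h\nu(h)\deg h\ \le\ 2\!\!\sum_{hh'\in E(Q')}\!\!\min(\deg h,\deg h')\ \le\ 2A\sum_h\deg h\ \le\ 4Am .
\end{equation}
The batches therefore add at most $(2/D)(2m+4Am)\le12m/\ell^4$ to the excess.

\smallskip
Finally, make each deleted edge a piece. The total excess is at most $2m/\ell+14m/\ell^2+12m/\ell^4\le3m/\ell$, and every piece has $\ell^{O_*(1)}$ edges. Removing isolated vertices from the pieces makes them regions and does not increase the excess. Apart from the call to Lemma~\ref{lem:minor}, we have used only graph searches, scans, and a bucket sort to merge the parallel edges of $Q$. These take $O(m)$ time.
\end{proof}

\subsection{Recursive division}\label{ssec:division}
Let $t_1$ be a sufficiently large constant integer. Put $r_0=1$, and for $i\ge1$ put
\[
t_{i+1}=2^{t_i},\qquad \ell_i=t_i^3,\qquad r_i=\ell_i^{4a+1}.
\]
Let $f(r)=\lceil r^{4a/(4a+1)}\rceil$, so that $f(r_i)=\ell_i^{4a}=r_i/\ell_i$.

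\begin{lemma}\label{lem:ineq}
Inequality~\eqref{eq:hkrs} holds for every $i\ge1$.
\end{lemma}
\begin{proof}
The left side is $t_i^3$. On the right, $\log r_{i+1}=3(4a+1)t_i$, and the sum is at most twice this. The factor $8^if(r_{i-1})$ equals $8$ for $i=1$. For $i\ge2$ it is at most $t_{i-1}^{12a+3}=(\log t_i)^{12a+3}$, because $2^i\le t_{i-1}$. So the right side is $t_i^2(\log t_i)^{O_*(1)}\le t_i^3$.
\end{proof}

For $i\ge1$, call a region \emph{$i$-good} if it has between $r_i/2$ and $3r_i$ edges and at most $15f(r_i)$ boundary vertices.

\begin{lemma}\label{lem:round}
Let $i\ge1$, and let $R$ be a region with $e$ edges whose boundary vertices are marked. Suppose that $R$ is $(i+1)$-good, or that $R=G$ and $r_i\le e\le r_{i+1}$. Then $R$ can be partitioned into $i$-good regions in $O(e)$ time.
\end{lemma}
\begin{proof}
Write $\ell=\ell_i$. We have $r_i\le e\le3r_{i+1}=3\cdot8^{(4a+1)t_i}\le2^\ell$, so Lemma~\ref{lem:fast} applies to $R$. The region $R$ has at most $30e/\ell_{i+1}\le e/\ell$ boundary vertices. Any other vertex that is a boundary vertex of a piece lies in $\mu\ge2$ pieces, and $\mu\le2(\mu-1)$. Summed over the pieces, the number of boundary vertices is therefore at most $e/\ell+2\cdot3e/\ell=7e/\ell$.

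Let $q=\lfloor e/r_i\rfloor$, so that $r_i\le e/q<2r_i$. Put the pieces into at most $3\ell^{2a}$ buckets according to their number of edges and their number of boundary vertices. Deal out each bucket cyclically to $q$ regions. Every region gets a $1/q$ share of every bucket, up to an error of one piece. In either count, the total error is at most $3\ell^{2a}\cdot2\ell^a\le f(r_i)$. So the number of edges in a region is within $f(r_i)\le r_i/2$ of $e/q$, and the region has at most $7e/(\ell q)+f(r_i)\le15f(r_i)$ boundary vertices.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ have $n$ vertices and $m$ edges and satisfy (S). An $(\bar r,f)$-recursive division of $G$ satisfying Inequalities~\eqref{eq:hkrs} can be computed in $O(n+m)$ time. In particular, the time is $O(c_0n)$ for a Euclidean graph in $\R^d$ that has $O(c_0n)$ edges and satisfies criteria (I) and (IV).
\end{theorem}
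\begin{proof}
Let $k$ be the largest index with $r_k\le m$. Starting from $G$, apply Lemma~\ref{lem:round} to obtain levels $k,k-1,\dots,1$ in turn, and let level $0$ consist of the single edges. A region $R$ is divided into at most $2|E(R)|/r_i$ regions of level $i$, which is $O_*(|V(R)|/r_i)$ by Lemma~\ref{lem:slow}. So this is an $((r_0,\dots,r_k),f)$-recursive division, and it satisfies~\eqref{eq:hkrs} by Lemma~\ref{lem:ineq}.

Each level takes $O(m)$ time, so we are done if $k\le3$. Otherwise, compute only the top three levels in this way, reaching level $j=k-2$. Number the vertices of each level-$j$ region from $1$, and describe the region by the list of the endpoints of its edges, with their boundary marks. There are at most $(12r_j+1)^{6r_j}$ descriptions. Whether a subregion is $i$-good can be read from the description, so a recursive division of one region is valid for all regions with the same description.

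We compute the remaining levels only for the first region with each description, in $O(jr_j)$ time, and store the result in a table indexed by descriptions. The size of the table and the total time to fill it are at most
\[
2^{t_j^{O_*(1)}}\ \le\ 2^{2^{t_j}}\ =\ t_k\ \le\ m .
\]
Every other level-$j$ region copies its tree from the table. All internal nodes of such a tree have at least two children, so the copying takes $O(m)$ time in total.
\end{proof}

The constant in this running time is absolute, since the constants in (S) enter only through $a$ and $t_1$. The bound is thus within the $O(c_0c_2c_3dn)$ of~\cite{GSW26}. If the algorithm in (S) runs in expected linear time, then so does ours.

\begin{corollary}\label{cor:sssp}
Let $G$ be a directed or undirected graph with non-negative edge weights whose underlying graph satisfies (S). Then SSSP in $G$ can be solved in $O_*(n)$ time.
\end{corollary}
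\begin{proof}
We have $m=O_*(n)$ by Lemma~\ref{lem:slow}. Compute the recursive division of Theorem~\ref{thm:main}, and regard each edge as one arc or two opposite arcs. For a vertex $v$, let $e_1,\dots,e_g$ be its edges in the left-to-right order of the leaves of the tree. Replace $v$ by a directed cycle $v_1,\dots,v_g$ of zero-weight arcs, with no arc if $g=1$, and attach the arcs of $e_j$ to $v_j$. Put the arcs of $e_j$ and the arc $v_jv_{j+1}$ (indices modulo $g$) into the level-$1$ region of $e_j$. Level $0$ now consists of single arcs.

Distances are preserved, and all in- and out-degrees are at most $2$. Each region has at most four arcs for each of its former edges. The edges of $v$ in a region form an interval $e_x,\dots,e_y$. So among the copies of $v$, only $v_x$ and $v_{y+1}$ can be boundary vertices of the region, and only if $v$ was one. We therefore still have an $(\bar r,f)$-recursive division, and Fact~\ref{fact:hkrs} applies.
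\end{proof}

\section{SSSP for lanky graphs}\label{sec:lanky}
A graph embedded in $\R^d$ is \emph{$\tau$-lanky} if, for every $r$, each ball of radius $r$ contains exactly one endpoint of at most $\tau$ edges of length at least $r$. For fixed $\tau$ and $d\ge2$, Le and Than~\cite{LT22} find a balanced separator of size $O(n^{1-1/d})$ in such a graph in $O(n)$ expected time. Subgraphs of $\tau$-lanky graphs are $\tau$-lanky, so (S) holds.

\begin{corollary}
For fixed $\tau$ and $d\ge2$, SSSP in a $\tau$-lanky graph in $\R^d$ can be solved in $O(n)$ expected time.
\end{corollary}

Since we use no geometry, the same holds in the packable metric spaces to which the separator theorem of~\cite{LT22} extends.

\section{SSSP for \texorpdfstring{$k$}{k}-ply neighborhood systems}\label{sec:balls}
A set of balls in $\R^d$ is \emph{$k$-ply} if no point lies in more than $k$ of them. For fixed $k$ and $d$, and any $p$ such balls, there is a sphere that meets $O(p^{1-1/d})$ balls and has at most $\alpha p$ balls on each side, for a constant $\alpha<1$~\cite{MTTV97}. It can be found deterministically in $O(p)$ time~\cite{EMT95}. Applying this to the balls of a given subgraph yields (S).

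\begin{corollary}
For fixed $k$ and $d$, given a $k$-ply system of $n$ balls in $\R^d$ and its edge-weighted intersection graph, SSSP can be solved deterministically in $O(n)$ time.
\end{corollary}

\section{SSSP for \texorpdfstring{$\kappa$}{kappa}-thick cubical neighborhood systems}\label{sec:cubes}
A set of axis-parallel cubes in $\R^d$ is \emph{$\kappa$-thick} if no point lies in more than $\kappa$ of them. For fixed $\kappa$ and $d$, and any $p$ such cubes, Smith and Wormald~\cite{SW98} find in $O(p)$ expected time a box whose surface meets $O(p^{1-1/d})$ cubes and has at most $3p/4$ cubes on each side. Again (S) follows.

\begin{corollary}
For fixed $\kappa$ and $d$, given a $\kappa$-thick system of $n$ cubes in $\R^d$ and its edge-weighted intersection graph, SSSP can be solved in $O(n)$ expected time.
\end{corollary}

\end{document}
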